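\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Ehrhart roots of generalized snake posets]{Generalized snake posets are Ehrhart positive, but their Ehrhart roots escape the conjectured disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Vindas-Mel\'endez, and Wang conjectured that the Ehrhart roots of the order polytope of a generalized snake poset of length $n$ lie in the disk with diameter $[-n-3,-1]$.
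We disprove this conjecture using the recurrence for non-nesting rook polynomials with which Braun and Jal proved $h^*$-real-rootedness.
It fails for $n=10$, and a positive proportion of the roots can have real part at least a constant times $n$.
We also show that the conjecture holds for real roots, that it holds for all roots once the radius is multiplied by seven, and that order polytopes of width two distributive lattices are Ehrhart positive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Generalized snake posets are distributive lattices of width two indexed by words in two letters.
Von Bell et al.~\cite{vB} studied the triangulations and volumes of their order polytopes.
Lee, Vindas-Mel\'endez, and Wang~\cite{LVW} studied the Ehrhart theory of these polytopes and made a conjecture in two parts.
The first part, that the $h^*$-polynomials are real-rooted, was proved by Braun and Jal~\cite{BJ}.
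The second part concerns the Ehrhart polynomials themselves: for a word of length $n$, all of their complex roots should lie in the disk with diameter $[-n-3,-1]$.
In this article we settle the second part.

The answer is negative.
The regular snake of length $10$ is a counterexample (Example~\ref{ex:ten}), and for long regular snakes a positive proportion of the roots have imaginary part larger than $2n/3$ (Theorem~\ref{thm:imaginary}).
For other periodic words, a positive proportion of the roots have real part larger than $cn$ for some $c>0$ (Theorem~\ref{thm:real}), so no region in the left half-plane can replace the disk.
Nevertheless, three consequences of the conjecture are true.
All roots have modulus $O(n)$ (Theorem~\ref{thm:bound}), all real roots lie in $[-n-3,-1]$, and all coefficients of the Ehrhart polynomial are positive.
We prove the last two statements for every distributive lattice of width two (Theorem~\ref{thm:positive}).

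The roots of Ehrhart polynomials were studied systematically by Beck et al.~\cite{BDDPS}.
In dimension $d$ they have modulus $O(d^2)$~\cite{Braun}, and this order is attained~\cite{BHW}; for roots with large real part, see~\cite{Hig,OS}.
Order polytopes need not be Ehrhart positive~\cite{LT}.
Positivity is known for cell posets of skew shapes~\cite{FMP1} and, in a related direction, for lattice path matroids~\cite{FMP2} and polypositroids~\cite{LS}.
A skew shape whose cell poset has a least and a greatest element is a rectangle, so among generalized snake posets the result of~\cite{FMP1} covers only the ladders.
To our knowledge, Ehrhart positivity was not known for the whole family.

Our starting point is the idea of Braun and Jal.
They identify the $h^*$-polynomial with a non-nesting rook polynomial in the sense of Alexandersson and Jal~\cite{AJ}, and they cut the board where the word changes letter.
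Each run of equal letters then acts by a $2\times2$ matrix built from Narayana polynomials, and they show that this action preserves interlacing.
We use the same matrices in two further ways.
First, we show that they preserve a cone defined by Gegenbauer expansions, which gives Ehrhart positivity.
Second, we show that their leading eigenvalue determines the limiting Cauchy transform of the Ehrhart roots, whose singularities force roots out of the disk.
Locating roots through the singularities of a limiting Cauchy transform is a standard technique; see for example~\cite{BR}.
Deducing the location of Ehrhart roots from that of the roots of $h^*$ goes back to Rodriguez-Villegas~\cite{RV}.

Section~\ref{sec:prelim} contains definitions and the results that we quote.
Section~\ref{sec:polynomials} develops the consequences of the matrix recurrence, including the linear bound on the roots.
Section~\ref{sec:main} contains the counterexamples and the positivity theorem.
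Section~\ref{sec:disclosure} describes how the article was produced.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $(a)_k=a(a+1)\cdots(a+k-1)$.
Roots are counted with multiplicity.

\subsection{Posets and Ehrhart polynomials}

Let $P$ be a poset with $d\geq1$ elements.
The \emph{Ehrhart polynomial} $E_P(x)$ of the order polytope of $P$ counts the order-preserving maps $P\to\{0,1,\dots,x\}$, and $E_P(x-1)$ is the \emph{order polynomial} of $P$~\cite{Stanley}.
In particular $E_P(-1)=0$, and $E_P$ is non-decreasing on the integers $x\geq-1$.
We call $P$ \emph{Ehrhart positive} if all coefficients of $E_P$ are positive.
The \emph{$h^*$-polynomial} is defined by
\[
\sum_{x\geq0}E_P(x)t^x=\frac{h^*_P(t)}{(1-t)^{d+1}}\,.
\]
It counts the linear extensions of $P$ by descents with respect to a natural labeling.
Hence it is multiplicative under ordinal sums, and adjoining a least or greatest element does not change it.

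\subsection{Generalized snake posets and rook polynomials}

Let $\w=w_1\cdots w_n$ be a word in the letters $L$ and $R$.
The \emph{generalized snake poset} $P(\w)$ is graded, with one element in each of the ranks $0$ and $n+2$, and with a left and a right element in each rank from $1$ to $n+1$.
The left elements form a chain, and so do the right elements.
For each $i\in[n]$ there is one more cover relation between ranks $n+1-i$ and $n+2-i$.
It goes up from left to right if $w_i=L$, and from right to left if $w_i=R$.
A constant word gives the \emph{ladder} $[2]\times[n+2]$, and an alternating word gives the \emph{regular snake}.

As in~\cite{vB,LVW}, this poset has $2n+4$ elements; in~\cite{BJ} its least and greatest elements are omitted.
We write $E_\w$ for its Ehrhart polynomial and $M_\w$ for its $h^*$-polynomial, so that
\begin{equation}\label{eq:series}
\sum_{x\geq0}E_\w(x)t^x=\frac{M_\w(t)}{(1-t)^{2n+5}}\,.
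\end{equation}
The polynomial $M_\w$ has degree $n+1$.
It is the non-nesting rook polynomial of a skew board determined by $\w$~\cite{AJ,BJ}.

\begin{conjecture}[{Lee, Vindas-Mel\'endez, and Wang,~\cite[Conjecture 5.1]{LVW}}]\label{conj}
If $\w$ has length $n$, then every root $x$ of $E_\w$ satisfies $\left|x+\frac{n+4}{2}\right|\leq\frac{n+2}{2}$.
\end{conjecture}

Define the Narayana polynomials $P_m$ and the polynomials $G_m$ by
\[
P_m(t):=\sum_{k=0}^m\frac1{k+1}\binom mk\binom{m+1}kt^k,\qquad
tG_m(t):=P_{m+1}(t)-(1+t)P_m(t)\,.
\]
Then $G_0=0$.
For $m\geq1$, the polynomial $G_m$ is a sum of non-nesting rook polynomials of truncated staircases~\cite[Section 3]{BJ}, so it is non-zero with non-negative coefficients.
A constant word of length $n\geq0$ has $M_\w=P_{n+1}$.
Let $\w[:k]$ denote the word $w_1\cdots w_k$.

\begin{theorem}[{Braun and Jal,~\cite[Theorems 3.5 and 4.1]{BJ}}]\label{thm:BJ}
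Let $\w$ be a word of length $n$.
\begin{enumerate}
\item[(a)] If $\w$ is not constant and its last run of equal letters has length $m=n-k$, then
\[
M_\w=M_{\w[:k]}P_m+tM_{\w[:k-1]}G_m\,.
\]
\item[(b)] All roots of $M_\w$ are real and negative.
\end{enumerate}
\end{theorem}

A recurrence equivalent to (a) was first obtained in~\cite{LVW}.

\subsection{Classical polynomial lemmas}

Throughout, we set $z=(1+t)/(1-t)$.
Let $C_m(z)$ be the Gegenbauer polynomial of index $3/2$, normalized by $C_m(1)=1$.
It has the parity of $m$, and $C_m(z)=P_m(t)/(1-t)^m$; see the proof of~\cite[Lemma 3.1]{BJ}.
In this normalization, the standard recurrences~\cite[\S18.9]{DLMF} read
\begin{equation}\label{eq:geg}
zC_m=\frac{(m+3)C_{m+1}+mC_{m-1}}{2m+3}\,,\qquad
(z^2-1)C_m'=\frac{m(m+3)}{2m+3}\,(C_{m+1}-C_{m-1})\,.
\end{equation}

\begin{lemma}[{Dougall,~\cite[18.18.22]{DLMF}}]\label{lem:dougall}
For integers $i,j,k\geq0$, write $p=j+k$, $q=i+k$, $r=i+j$, $s=i+j+k$, and
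\[
\gamma(i,j,k):=\frac{4r+6}{(p+1)(p+2)(q+1)(q+2)}\cdot
\frac{(3/2)_i\,(3/2)_j\,(3/2)_k}{i!\,j!\,k!}\cdot\frac{(3)_s}{(3/2)_{s+1}}\,.
\]
Then for all $p,q\geq0$,
\[
C_pC_q=\sum_{k=0}^{\min(p,q)}\gamma(q-k,p-k,k)\,C_{p+q-2k}\,.
\]
\end{lemma}

\begin{theorem}[{Grace, Walsh, and Szeg\H{o},~\cite[Section 3.4]{RS}}]\label{thm:GWS}
Let $\Phi(c_1,\dots,c_N)$ be a symmetric complex polynomial of degree at most one in each variable.
If $c_1,\dots,c_N$ lie in a closed disk, then $\Phi(c_1,\dots,c_N)=\Phi(c,\dots,c)$ for some $c$ in that disk.
\end{theorem}

Finally, we need two facts about the modified Bessel functions $I_\nu$.
The entire function
\[
\varphi(s):=\sum_{k\geq0}\frac{s^k}{k!\,(k+1)!}=\frac{I_1(2u)}{u},\qquad s=u^2,
\]
has a factorization $\prod_k(1+s/r_k)$ with all $r_k>0$~\cite[\S10.21]{DLMF}.
Also, for $\nu\in\{1,2\}$, as $|u|\to\infty$ uniformly in $0\leq\arg u\leq\pi/2$, we have~\cite[10.40.5]{DLMF}
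\begin{equation}\label{eq:bessel}
I_\nu(2u)=\frac{e^{2u}}{\sqrt{4\pi u}}\Bigl(1+(-1)^\nu\, i\,e^{-4u}+O(1/|u|)\Bigr).
\end{equation}

\section{Narayana, Gegenbauer, and generalized snake posets}\label{sec:polynomials}

We first put the recurrence of Braun and Jal in matrix form and find a cone that it preserves.
We then pass from $h^*$-polynomials to Ehrhart polynomials, bound their roots, and describe the roots asymptotically for periodic words.

For $m\geq1$, let
\[
T_m(t):=\begin{pmatrix}P_m&tG_m\\P_{m-1}&tG_{m-1}\end{pmatrix}.
\]
The definition of $G_m$ gives
\begin{equation}\label{eq:trdet}
\tr T_m=2P_m-(1+t)P_{m-1},\qquad \det T_m=P_m^2-P_{m-1}P_{m+1}\,.
\end{equation}

\begin{lemma}\label{lem:matrix}
Suppose that the runs of a non-empty word $\w$ have lengths $m_1,\dots,m_r$, and let $\w'$ be $\w$ without its last letter. Then
\[
\begin{pmatrix}M_\w\\M_{\w'}\end{pmatrix}=T_{m_r}\cdots T_{m_1}\begin{pmatrix}1+t\\1\end{pmatrix}.
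\]
\end{lemma}

\begin{proof}
For $r=1$, both sides have entries $P_{m_1+1}$ and $P_{m_1}$.
For $r\geq2$, use induction and apply Theorem~\ref{thm:BJ}(a) to $\w$, and also to $\w'$ if $m_r\geq2$.
If $m_r=1$, the second row of $T_1$ is $(1,0)$, as required.
\end{proof}

For a word of length $n$, define
\[
F_\w(z):=M_\w(t)/(1-t)^{n+1}.
\]
This is a polynomial in $z$ of degree $n+1$.
In terms of $z$, Lemma~\ref{lem:matrix} says that $(F_\w,F_{\w'})$ is obtained from $(C_1,C_0)$ by applying, for each run length $m$ in turn, the map
\begin{equation}\label{eq:step}
(A,B)\longmapsto(A_m,A_{m-1}),\qquad\text{where}\quad A_m:=AC_m+B\,(C_{m+1}-zC_m)\,.
\end{equation}
In particular, $F_\w$ has the parity of $n+1$.

Let $\cC$ be the cone of non-negative linear combinations of $C_0,C_1,\dots$.
These are the polynomials that are positive definite on the four-dimensional sphere~\cite{Sch}.
By Lemma~\ref{lem:dougall}, $\cC$ is closed under products.
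However, $C_{m+1}-zC_m=\frac m{2m+3}(C_{m+1}-C_{m-1})$ is not in $\cC$ for $m\geq1$, so we need an inequality between the two members of a pair.
Define a linear operator $U$, which preserves $\cC$, by
\[
UC_{r-1}:=\frac{r+2}{2r+1}\,C_r\qquad(r\geq1).
\]
By~\eqref{eq:geg}, we have $zC_p=UC_p+\frac p{2p+3}C_{p-1}$.

\begin{lemma}\label{lem:delta}
For $p\geq0$ and $q\geq1$, let $\Delta_{p,q}:=C_pC_q-U(C_pC_{q-1})$. Then
\begin{enumerate}
\item[(a)] $\Delta_{p,q}\in\cC$, and
\item[(b)] $\Delta_{p,q}-\frac p{2p+3}\,\Delta_{p-1,q-1}\in\cC$ whenever $p\geq1$ and $q\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:dougall}.
Put $\kappa(x):=(2x+3)/(x+2)$ and, for $i+k\geq1$,
\[
\rho(i,j,k):=\frac i{2i+1}\cdot\frac{i+k+2}{i+k}\cdot\frac{\kappa(i+j+k)}{\kappa(i+j)}\,.
\]
Cancelling factors in the formula for $\gamma$ gives, for $i\geq1$ and for $k\geq1$ respectively,
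\begin{equation}\label{eq:ratios}
\frac{r+2}{2r+1}\cdot\frac{\gamma(i-1,j,k)}{\gamma(i,j,k)}=\rho(i,j,k),\qquad
\frac p{2p+3}\cdot\frac{\gamma(i,j,k-1)}{\gamma(i,j,k)}=\rho(k,j,i)\,.
\end{equation}
Since $\rho(0,j,k)=0$, the first identity yields
\begin{equation}\label{eq:delta}
\Delta_{p,q}=\sum_{k=0}^{\min(p,q)}\gamma(i,j,k)\bigl(1-\rho(i,j,k)\bigr)C_{i+j},\qquad i=q-k,\quad j=p-k.
\end{equation}

We claim that $\rho(i,j,k)\leq1$.
We may assume $i\geq1$.
The function $\kappa$ is positive and concave on $[0,\infty)$, hence log-concave, so $\kappa(i+j+k)/\kappa(i+j)\leq\kappa(q)/\kappa(i)$.
Since $q\geq i$, it follows that
\[
\rho(i,j,k)\leq\frac i{2i+1}\cdot\frac{2q+3}q\cdot\frac{i+2}{2i+3}\leq\frac{i+2}{2i+1}\leq1\,.
\]
This proves the claim, and with it (a).

Next, $\rho(i,j,k)\leq\rho(i,j,k-1)$ whenever $k\geq1$ and $q\geq2$.
Both sides vanish if $i=0$.
If $i\geq1$, then $s\geq q$ gives
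\[
\frac{\rho(i,j,k-1)}{\rho(i,j,k)}
=\left(1+\frac2{(q-1)(q+2)}\right)\left(1+\frac1{(s+2)(2s+1)}\right)^{-1}\geq1\,.
\]

Now consider the coefficient of $C_{i+j}$ in the polynomial in (b).
For $k=0$ it is the same as in $\Delta_{p,q}$.
For $k\geq1$, equations~\eqref{eq:ratios} and~\eqref{eq:delta} show that it is $\gamma(i,j,k)$ times
\[
1-\rho(i,j,k)-\rho(k,j,i)\bigl(1-\rho(i,j,k-1)\bigr)
\geq\bigl(1-\rho(k,j,i)\bigr)\bigl(1-\rho(i,j,k-1)\bigr)\geq0\,.
\]
This proves (b).
\end{proof}

The next theorem is our counterpart of the preservation of interlacing in~\cite{BJ}.

\begin{theorem}\label{thm:cone}
Each map~\eqref{eq:step} preserves the cone $\cK:=\{(A,B):B\in\cC,\ A-UB\in\cC\}$.
Consequently, $F_\w\in\cC$ for every word $\w$.
\end{theorem}

\begin{proof}
Let $(A,B)\in\cK$.
It suffices to show that $A_m-UA_{m-1}\in\cC$ for all $m\geq1$.
Indeed, $A_0=A\in\cC$, so induction then gives $A_m\in\cC$ for all $m$.

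The cone $\cK$ is generated by the pairs $(C_p,0)$ and $(UC_p,C_p)$ with $p\geq0$, so by linearity we only need to treat these.
For the first pair, $A_m-UA_{m-1}=\Delta_{p,m}$.
For the second pair,
\[
A_m=C_pC_{m+1}-\tfrac p{2p+3}\,C_{p-1}C_m,\qquad\text{so}\qquad
A_m-UA_{m-1}=\Delta_{p,m+1}-\tfrac p{2p+3}\,\Delta_{p-1,m}\,,
\]
where the subtracted terms are absent if $p=0$.
In both cases Lemma~\ref{lem:delta} applies.

The last assertion follows because $(C_1,C_0)=(UC_0,C_0)\in\cK$, and because the empty word has $F_\w=C_1$.
\end{proof}

We now pass to Ehrhart polynomials.
Fix an integer $\ell\geq2$, which will be the length of the lattice, and set
\[
y:=x+\frac{\ell+2}2,\qquad \cD F:=(z^2-1)F'+(\ell+2)\,zF\,.
\]

\begin{lemma}\label{lem:transform}
For every complex polynomial $F(z)$ there is a unique polynomial $Q_F(y)$ such that
\[
\sum_{x\geq0}\binom{x+\ell+1}{\ell+1}Q_F(y)\,t^x=\frac{F(z)}{(1-t)^{\ell+2}}\,.
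\]
The map $F\mapsto Q_F$ is linear and preserves degrees.
Moreover, $Q_1=1$ and $Q_{\cD F}=2y\,Q_F$.
\end{lemma}

\begin{proof}
Uniqueness is clear, and $Q_1=1$ is the binomial series.
The operator $2t\frac d{dt}+\ell+2$ multiplies the coefficient of $t^x$ by $2y$.
Since $2t\frac{dz}{dt}=z^2-1$ and $\frac{2t}{1-t}=z-1$, it replaces $F$ by $\cD F$ on the right-hand side.
Hence $Q_{\cD^k1}=(2y)^k$.
The polynomial $\cD^k1$ has degree exactly $k$, so these polynomials form a basis and the lemma follows.
\end{proof}

For a word of length $n$ we take $\ell=n+2$.
Then~\eqref{eq:series} becomes
\begin{equation}\label{eq:EQ}
E_\w(x)=\binom{x+n+3}{n+3}\,Q_{F_\w}\!\left(x+\frac{n+4}2\right).
\end{equation}
Transforms of this kind classically send Jacobi polynomials to polynomials of Hahn type; compare~\cite{Koe}.
We need only the following fact.

\begin{lemma}\label{lem:hahn}
Let $H_j:=Q_{C_j}$.
For $0\leq j\leq\ell-1$, the polynomial $H_j$ has positive leading coefficient, and as a polynomial in $x$ it has $j$ real roots, all in $[-\ell,-2]$.
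\end{lemma}

\begin{proof}
By~\eqref{eq:geg} and Lemma~\ref{lem:transform},
\[
2(2j+3)\,y\,H_j=(j+3)(j+\ell+2)\,H_{j+1}+j(\ell-1-j)\,H_{j-1},\qquad H_0=1.
\]
The coefficient of $H_{j-1}$ is positive for $1\leq j\leq\ell-2$.
By the usual argument for three-term recurrences, $H_0,\dots,H_{\ell-1}$ have positive leading coefficients and real roots, and the roots of consecutive members interlace.
It remains to locate the roots of $H_{\ell-1}$.

The ladder $[2]\times[\ell]$ has $F_\w=C_{\ell-1}$.
By MacMahon's formula for plane partitions in a box, its Ehrhart polynomial is $\prod_{i=1}^\ell\frac{(x+i)(x+i+1)}{i(i+1)}$.
By~\eqref{eq:EQ}, the roots of $H_{\ell-1}$ are therefore $x=-2,-3,\dots,-\ell$.
\end{proof}

Real-rootedness of $M_\w$ implies that Conjecture~\ref{conj} holds with seven times the radius.

\begin{theorem}\label{thm:bound}
If $\w$ has length $n$, then every root $x$ of $E_\w$ satisfies $\left|x+\frac{n+4}2\right|\leq\frac{7n+8}2$.
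In particular, $|x|\leq4n+6$.
\end{theorem}

\begin{proof}
The roots of the binomial coefficient in~\eqref{eq:EQ} satisfy the bound, so let $y_0$ be a root of $Q_{F_\w}$.
By Theorem~\ref{thm:BJ}(b), $F_\w$ is a constant multiple of $F=\prod_{i=1}^{n+1}(z-c_i)$ with all $c_i\in(-1,1)$.
The number $Q_F(y_0)$ is a symmetric function of $c_1,\dots,c_{n+1}$ that is affine in each of them.
By Theorem~\ref{thm:GWS}, there is a complex number $c$ with $|c|\leq1$ such that the numbers $R_k:=Q_{(z-c)^k}(y_0)$ satisfy $R_{n+1}=0$.

Expanding $\cD(z-c)^k$ in powers of $z-c$ and applying Lemma~\ref{lem:transform}, we get
\[
2y_0R_k=(k+n+4)R_{k+1}+c\,(2k+n+4)R_k+k(c^2-1)R_{k-1}\,.
\]
Choose $k\in\{0,\dots,n\}$ with $|R_k|$ maximal, and note that $|R_k|\geq R_0=1$.
Then
\[
2|y_0|\leq(k+n+4)+(2k+n+4)+2k\leq7n+8\,.\qedhere
\]
\end{proof}

We finish the section with periodic words.
For $b\geq1$, let $\w(b,n)$ consist of the first $n$ letters of $L^bR^bL^bR^b\cdots$, so that $\w(1,n)$ gives the regular snake.
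For $t>0$, the matrix $T_b(t)$ is non-negative and its square is positive.
Its Perron eigenvalue $\lambda_b(t)$ is therefore positive, simple, real-analytic, and non-decreasing in $t$.
For $0<t<1$, define
\[
f_b(t):=\frac{t\lambda_b'(t)}{b\,\lambda_b(t)}+\frac{2t}{1-t}\;\geq\;\frac{2t}{1-t}\,.
\]
The next proposition says that if a region contains few rescaled roots, then the inverse function of $f_b$ extends to that region.

\begin{proposition}\label{prop:tau}
Fix $b\geq1$ and an open set $\Omega\subseteq\mathbb C$.
Let $N_n$ be the number of roots $x$ of $E_{\w(b,n)}$ with $x/n\in\Omega$, and suppose that $\liminf_{n\to\infty}N_n/n=0$.
Then there is a holomorphic function $\tau$ on $\Omega':=\Omega\cup\{\xi:|\xi|>4\}$ such that
\begin{enumerate}
\item[(i)] $\tau(\xi)\to1$ as $\xi\to\infty$,
\item[(ii)] $\tau(\xi)>0$ for all real $\xi\in\Omega'$, and
\item[(iii)] $\tau(f_b(t))=t$ for all $t\in(2/3,1)$.
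\end{enumerate}
\end{proposition}

\begin{proof}
Write $E_n:=E_{\w(b,n)}$.
Let $\nu_n$ be the measure with mass $1/n$ at $x/n$ for each root $x$ of $E_n$.
Its total mass is $2+4/n$, and by Theorem~\ref{thm:bound} it is supported in $|\xi|\leq4+6/n$.Pass to a subsequence along which $N_n/n\to0$ and $\nu_n$ converges weakly to a measure $\nu$.
Then $\nu$ is invariant under complex conjugation, and its support is disjoint from $\Omega'$.
Hence
\[
\tau(\xi):=\exp\left(-\int\frac{d\nu(\zeta)}{\xi-\zeta}\right)
\]
is holomorphic on $\Omega'$ and satisfies (i) and (ii).
Furthermore, along the subsequence,
\begin{equation}\label{eq:ratio}
\frac{E_n(n\xi-1)}{E_n(n\xi)}=\prod_{E_n(x)=0}\left(1-\frac1{n(\xi-x/n)}\right)\longrightarrow\tau(\xi)
\end{equation}
uniformly for $\xi$ in compact subsets of $(4,\infty)$.

By Lemma~\ref{lem:matrix} and the Perron--Frobenius theorem, for each fixed $t>0$ the ratio $M_{\w(b,n)}(t)/\lambda_b(t)^{n/b}$ stays between two positive constants.
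By~\eqref{eq:series}, for $0<t<1$ we get
\[
\frac1n\log\sum_{x\geq0}E_n(x)t^x\longrightarrow\Psi(t):=\frac{\log\lambda_b(t)}b-2\log(1-t),
\qquad\text{and}\qquad t\Psi'(t)=f_b(t)\,.
\]

Fix $t\in(2/3,1)$, so that $f_b(t)>4$.
Let $X_n$ be a random variable that takes each integer value $x\geq0$ with probability proportional to $E_n(x)t^x$.
For small real $\theta$, we have $\frac1n\log\mathbb E\,e^{\theta X_n}\to\Psi(te^\theta)-\Psi(t)$, and this limit has derivative $f_b(t)$ at $\theta=0$.
Markov's inequality, applied with small $\theta$ of both signs, shows that $X_n/n\to f_b(t)$ in probability.
On the other hand, $E_n(-1)=0$ gives the exact identity
\[
\mathbb E\,\frac{E_n(X_n-1)}{E_n(X_n)}=t\,.
\]
The ratio inside the expectation lies in $[0,1]$, and by~\eqref{eq:ratio} it tends to $\tau(f_b(t))$ in probability along the subsequence.
This proves (iii).
\end{proof}

\section{Ehrhart roots and Ehrhart positivity}\label{sec:main}

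We begin with an explicit counterexample to Conjecture~\ref{conj}.

\begin{example}\label{ex:ten}
Let $\w=LRLRLRLRLR$, so that $n=10$ and the conjectured disk is $|x+7|\leq6$.
By Lemma~\ref{lem:matrix}, $M_\w$ is the Delannoy polynomial with coefficients
\[
(h_0,\dots,h_{11})=(1,21,181,833,2241,3653,3653,2241,833,181,21,1).
\]
Expanding $E_\w(x)=\sum_jh_j\binom{x+24-j}{24}$ gives
\[
E_\w(x)=\frac{12}{24!}\,(x+7)\,g\bigl((x+7)^2\bigr)\prod_{i=1}^{13}(x+i),
\]
where
\[
g(v)=1155v^5+77367v^4+2769669v^3+32309445v^2+212404476v+71772288\,.
\]
At $v_0=-26+29i$ we have
\[
g(v_0)=-803827338+1076315106\,i,\qquad g'(v_0)=-952895748+2870653218\,i,
\]
so $|g(v_0)/g'(v_0)|<0.45$.
Since $g'/g$ is the sum of $1/(v-v_i)$ over the five roots $v_i$ of $g$, some root lies within $2.25$ of $v_0$.
As $|v_0|>38.9$, this root has modulus larger than $36$.
Thus $E_\w$ has a root with $|x+7|>6$.
\end{example}

For long regular snakes, many roots miss the disk by an amount proportional to $n$.

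\begin{theorem}\label{thm:imaginary}
There is a constant $c>0$ such that, for all sufficiently large $n$, the Ehrhart polynomial of the regular snake $P(\w(1,n))$ has at least $cn$ roots with $|\im x|>2n/3$.
\end{theorem}

\begin{proof}
Suppose not.
Let $\tau$ be given by Proposition~\ref{prop:tau} for $b=1$ and $\Omega=\{\xi:|\im\xi|>2/3\}$.

By~\eqref{eq:trdet}, $\lambda_1^2=(1+t)\lambda_1+t$.
Hence
\[
\lambda_1=\frac{1+t+\sqrt{1+6t+t^2}}2,\qquad
\frac{t\lambda_1'}{\lambda_1}=\frac12-\frac{1-t}{2\sqrt{1+6t+t^2}}\,.
\]
Since $1+6t+t^2=(1-t)^2(2z^2-1)$, we obtain
\[
2f_1(t)+1=Y(z):=2z-\frac1{\sqrt{2z^2-1}}\,.
\]
We take the branch of the square root on $\mathbb C\setminus[-1,1]$ that is asymptotic to $\sqrt2\,z$ at infinity.
Property (iii) says that
\begin{equation}\label{eq:identity}
\tau\!\left(\frac{Y(z)-1}2\right)=\frac{z-1}{z+1}
\end{equation}
for real $z>5$.

We claim that $\im Y(z)>4/3$ on the half-line $z=1/\sqrt2+is$, $s>0$.
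There $2z^2-1=2s(-s+i\sqrt2)$, and the chosen square root is the principal one.
The half-angle formula gives $\im Y=2s+A$, where $A>0$ and
\[
A^2=\frac{\sqrt{s^2+2}+s}{4s(s^2+2)}\,.
\]
The claim is clear for $s>\sqrt2$.
For $s\leq\sqrt2$ we have $\sqrt2\,(\sqrt{s^2+2}+s)\geq2+s^2$, so $A^2\geq1/(4\sqrt2\,s)$.
By the inequality of arithmetic and geometric means,
\[
2s+\frac A2+\frac A2\geq3\left(\frac{sA^2}2\right)^{1/3}\geq3\cdot2^{-7/6}>\frac43\,,
\]
where the last step uses $2^7<(9/4)^6$.
This proves the claim.

Consider the open set of all $z\notin[-1,1]$ with $(Y(z)-1)/2\in\Omega'$.
It contains all $z$ of large modulus, and by the claim it contains the half-line.
These lie in one connected component, so~\eqref{eq:identity} holds on the half-line by the identity theorem.
Now let $s\to0$.
Then $Y(z)\to\infty$, so the left-hand side of~\eqref{eq:identity} tends to $1$ by (i).
The right-hand side tends to $(1-\sqrt2)/(1+\sqrt2)$, a contradiction.
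\end{proof}

Longer runs push roots into the right half-plane.
Together with Theorem~\ref{thm:bound}, the next result shows that the largest real part of a root, over all words of length $n$, has order exactly $n$.

\begin{theorem}\label{thm:real}
For every sufficiently large $b$ there is a constant $c>0$ such that, for all sufficiently large $n$, the polynomial $E_{\w(b,n)}$ has at least $cn$ roots with $\re x>cn$.
\end{theorem}

\begin{proof}
Let $\Xi(s):=s\varphi'(s)/\varphi(s)$.
For $s=u^2$ we have
\[
\Xi(s)=\sum_k\frac s{s+r_k}=\frac{u\,I_2(2u)}{I_1(2u)}\,.
\]
We first construct an arc $\Gamma$ from the positive to the negative real axis on which $\varphi\neq0$ and $\re\Xi>0$.
By the first expression, both conditions hold whenever $\re s\geq0$ and $s\neq0$.

Let $u=\sigma+i\eta$, where $\sigma\geq0$ and $\eta>0$ satisfies $e^{-4i\eta}=-1$, and put $\epsilon=e^{-4\sigma}$.
For large $\eta$, equation~\eqref{eq:bessel} shows that $I_1(2u)\neq0$ and that
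\[
\frac{I_2(2u)}{I_1(2u)}=\frac{1-i\epsilon}{1+i\epsilon}+O(1/|u|),\qquad\text{so}\qquad
\re\Xi(u^2)=\frac{\sigma(1-\epsilon^2)+2\eta\epsilon}{1+\epsilon^2}+O(1),
\]
uniformly in $\sigma$ and $\eta$.
Both terms of the last numerator are non-negative.
The first is large when $\sigma$ is large, and the second is large when $\sigma$ is bounded and $\eta$ is large.
We may therefore fix such an $\eta$ with $\varphi(u^2)\neq0$ and $\re\Xi(u^2)>0$ for all $\sigma\geq0$.
Let $\Gamma$ be the quarter circle from $2\eta^2$ to $2i\eta^2$, followed by the curve $(\sigma+i\eta)^2$ as $\sigma$ decreases from $\eta$ to $0$.
It ends at $-\eta^2$.

Next we compare $f_b$ with $\Xi$.
As $b\to\infty$, dominated convergence shows that $P_{b-1}(s/b^2)$, $P_b(s/b^2)$, and $P_{b+1}(s/b^2)$ all tend to $\varphi(s)$, locally uniformly in $s$.
By~\eqref{eq:trdet},
\[
\tr T_b(s/b^2)\to\varphi(s),\qquad\det T_b(s/b^2)\to0\,.
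\]
Fix a bounded neighborhood of $\Gamma$ on which $|\varphi|$ is bounded away from zero.
For large $b$, the eigenvalue of larger modulus of $T_b(s/b^2)$ is
\[
\frac{\tr T_b}2\left(1+\sqrt{1-\frac{4\det T_b}{(\tr T_b)^2}}\,\right)
\]
on this neighborhood.
It is holomorphic and non-zero, it is real for real $s$, it equals $\lambda_b(s/b^2)$ for $s>0$, and it converges uniformly to $\varphi(s)$.
Thus $f_b$ continues analytically along $\Gamma/b^2$, and
\[
b\,f_b(s/b^2)\longrightarrow\Xi(s)\qquad\text{uniformly on }\Gamma.
\]

Fix $b$ so large that $2\eta^2/b^2<3/4$ and $\re f_b>0$ on $\Gamma/b^2$.
Let $\Gamma'$ be the real segment from $3/4$ to $2\eta^2/b^2$, followed by $\Gamma/b^2$.
Since $f_b>0$ on $(0,1)$ and $\Gamma'$ is compact, there is $c_0>0$ with $\re f_b>c_0$ on $\Gamma'$.
At the endpoint $t_1=-\eta^2/b^2$, the value $f_b(t_1)$ is real.

Suppose that Proposition~\ref{prop:tau} applies to $\Omega=\{\xi:\re\xi>c_0\}$.
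Continuing (iii) analytically along $\Gamma'$ gives $\tau(f_b(t_1))=t_1<0$, which contradicts (ii).
Hence $\liminf N_n/n>0$ for this $\Omega$, and any positive $c$ smaller than both $c_0$ and this limit inferior works.
\end{proof}

Conjecture~\ref{conj} would have implied Ehrhart positivity, because a real polynomial with positive leading coefficient whose roots have negative real parts has positive coefficients.
Theorem~\ref{thm:real} rules out that argument, but the conclusion is true.

\begin{theorem}\label{thm:positive}
Let $P$ be a finite distributive lattice of width at most two and of length $\ell$.
Then $P$ is Ehrhart positive, its order polynomial has non-negative coefficients, and all real roots of $E_P$ lie in $[-\ell-1,-1]$.
In particular, every generalized snake poset is Ehrhart positive, and Conjecture~\ref{conj} holds for real roots.
\end{theorem}

\begin{proof}
If $P$ is a chain, then $E_P(x)=\binom{x+\ell+1}{\ell+1}$ and the claims hold.
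Assume that $P$ is not a chain, so that $\ell\geq2$.

We first decompose $P$.
It is graded, and each rank has one or two elements.
Suppose that the two elements $a,a'$ of some rank cover a common element.
Then $a\vee a'$ covers both of them.
If the next rank has a second element, that element covers exactly one of $a$ and $a'$, since joins are unique.
In that case the two elements of the next rank again cover a common element, and the three cover relations between the two ranks form a path.
By induction, the interval between two successive one-element ranks is either a single cover relation or a generalized snake poset.
Let $\w_1,\dots,\w_r$ be the words, possibly empty, of the generalized snake posets that occur.

Let $s\leq\ell-1$ be the number of two-element ranks, so that $P$ has $\ell+s+1$ elements.
Since $h^*$ is multiplicative under ordinal sums,
\[
\sum_{x\geq0}E_P(x)t^x=\frac{M_{\w_1}(t)\cdots M_{\w_r}(t)}{(1-t)^{\ell+s+2}}=\frac{F(z)}{(1-t)^{\ell+2}},
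\qquad F:=F_{\w_1}\cdots F_{\w_r}\,.
\]
The polynomial $F$ has degree $s$ and the parity of $s$.
By Theorem~\ref{thm:cone} and Lemma~\ref{lem:dougall}, it lies in $\cC$.
Thus $F=\sum_{j\leq s}a_jC_j$, where all $a_j\geq0$, $a_s>0$, and $a_j=0$ unless $j\equiv s\pmod2$.
Lemma~\ref{lem:transform} gives
\[
E_P(x)=\binom{x+\ell+1}{\ell+1}\sum_{j\leq s}a_jH_j\!\left(x+\frac{\ell+2}2\right).
\]

By Lemma~\ref{lem:hahn}, each term on the right is a non-negative multiple of a product of factors $x+\alpha$ with $\alpha\geq1$.
Hence $E_P(x-1)$ has non-negative coefficients.
The term with $j=s$ has full degree and positive coefficients in $x$, so all coefficients of $E_P(x)$ are positive.
Finally, every $H_j$ in the sum is positive for $x>-2$, and every $H_j$ with $a_j\neq0$ has sign $(-1)^s$ for $x<-\ell$.
So the sum has no real root outside $[-\ell,-2]$, and $E_P$ has none outside $[-\ell-1,-1]$.
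\end{proof}

Theorems~\ref{thm:bound} and~\ref{thm:imaginary} show that the smallest disk containing the Ehrhart roots of all generalized snake posets of length $n$ has radius between $2n/3$ and $(7n+8)/2$ for large $n$.
We have not determined the optimal constant.

\section{Tool and computational resource disclosure}\label{sec:disclosure}

This article was written by Claude, an AI model developed by Anthropic.
No computer algebra or numerical software was used.
The polynomial in Example~\ref{ex:ten} was expanded directly, and it was checked against its leading coefficient and the values of $E_\w$ at $x=0,1,2,3,4$.

\end{document}
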